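\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{condition}[theorem]{Condition}
\theoremstyle{definition}
\newtheorem{alg}[theorem]{Algorithm}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\um}{\underline{m}}

\title{A short proof of consistency for the ``$(m,mp/n)$ out of $(n,p)$''
bootstrap of high-dimensional sample covariance matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

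\begin{document}
\maketitle

\begin{abstract}
Dette and Rohde proved that their ``$(m,mp/n)$ out of $(n,p)$'' bootstrap is
consistent for linear spectral statistics when $p/n\to c\in(0,\infty)$ and
$m^2/n\to0$. Their proof rebuilds the Bai--Silverstein central limit theorem
conditionally on the data. We replace that construction by one elementary
variance bound, which rests on the fact that two independent resamples rarely
contain a repeated index. The only other input is the central limit theorem for
independent observations, which the original proof uses too. One of the two
parts of the Representative Subpopulation Condition becomes unnecessary. We also
give a short proof of consistency for the spectral distribution when $m/n\to0$,
and show that the condition $m^2/n\to0$ cannot be relaxed for linear spectral
statistics.
\end{abstract}

\section{Introduction}

Consider the sample covariance matrix
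\[
\widehat\Sigma_n=\frac1n\sum_{i=1}^nY_iY_i^\top
\]
of $n$ iid centered random vectors in $\R^p$, with $p$ proportional to $n$. Many
test statistics are linear spectral statistics $\tr f(\widehat\Sigma_n)$. These
are asymptotically normal \citep{BS04}, but the parameters of the limit involve
the unknown population spectrum, so it is natural to resample. The classical
bootstrap distorts even the limiting spectral distribution \citep{EP16}. The
methods of \citet{LBA19} and \citet{WL23} avoid this by simulating from a fitted
model in the full dimension. \citet{DR} instead draw $m\ll n$ observations with
replacement and retain only $q=\lfloor mp/n\rfloor$ of their coordinates. Their
main result (Theorem~4.6 there) is that this procedure is consistent for linear
spectral statistics if $m=o(\sqrt n)$ and the retained coordinates are
representative.

Their proof works conditionally on the data, where a resampled vector no longer
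has independent components. It therefore needs new bounds on non-centered
quadratic forms, combinatorial estimates for extremal eigenvalues, a conditional
martingale CLT, conditional tightness of the Stieltjes process and an expansion
of its conditional mean. We know of no other proof in the literature.

In this note we show that none of these steps is needed. The mean squared error
of the bootstrap distribution function is an unconditional expectation involving
two independent resamples. Outside an event of probability at most $2m^2/n$,
their $2m$ indices are all different, and then they are two independent samples
from the population. Hence the bootstrap distribution of \emph{any} statistic is
close to its sampling distribution at sample size $m$. The same bound controls
the median of block statistics by which the bootstrap statistic is centered.

The only random matrix result used for the main theorem is the CLT for
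independent observations of \citet{BS04}, in the version of \citet{ZZBYZ22}. It
makes no statement about resampling, and \citet{DR} invoke it for the same two
matrices as we do, namely $\widehat\Sigma_n$ and the covariance matrix of one
block. We use no result of their paper.

The underlying principle is classical. That resampling with replacement behaves
like subsampling when $m^2/n\to0$ goes back to \citet{PR94}; see also
\citet{BGZ97}. Studying a conditional distribution through two independent
randomizations is a device of \citet{Hoe52}, and the overlap of two resamples
was recently used by \citet{Su26} in the analysis of Betti curves. The
replication argument in Lemma~\ref{lem:mean} is the ``meta-model'' of
\citet[Section~2.6]{NY16}. Our contribution is to observe that these ideas give
the whole theorem of Dette and Rohde, under weaker assumptions, and to settle
their question whether $m^2=o(n)$ is necessary.

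\section{Preliminaries}

We write $\mu^S$ for the empirical distribution of the eigenvalues of a
symmetric matrix $S$, $\Rightarrow$ for weak convergence, and
\[
d_{BL}(\mu,\nu)=\sup\Big\{\int g\,d\mu-\int g\,d\nu:\ |g|\le1,\
g\text{ is $1$-Lipschitz}\Big\}.
\]
For $\gamma>0$ and a compactly supported distribution $G$ on $[0,\infty)$, let
$\mu^0_{\gamma,G}$ be the Mar\v{c}enko--Pastur law. It is determined by the
requirement that the Stieltjes transform $\um=\um^0_{\gamma,G}$ of
$(1-\gamma)\delta_0+\gamma\mu^0_{\gamma,G}$ solves
\[
z=-\frac1{\um(z)}+\gamma\int\frac{t\,dG(t)}{1+t\um(z)},\qquad \Im z>0 .
\]

\smallskip
\emph{Model assumptions.} The observations are $Y_i=A_nX_i$, $i=1,\dots,n$,
where $X_i=(X_{i1},X_{i2},\dots)^\top$, $i\in\N$, and $A_n$ is a deterministic
real $p\times\infty$ matrix. Their covariance matrix is $\Sigma_n=A_nA_n^\top$.
The assumptions are those of \citet{DR}.
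\begin{itemize}
\item[(A1)] The rows of $A_n$ are square summable and
$\sup_n\lambda_{\max}(\Sigma_n)<\infty$.
\item[(A2)] $p/n\to c\in(0,\infty)$.
\item[(A3)] The $X_{ik}$ are iid with mean $0$ and variance $1$.
\item[(A3+)] (A3) holds and $\E X_{11}^4=3$.
\end{itemize}
Put $\lambda_-=\liminf_n\lambda_{\min}(\Sigma_n)$,
$\lambda_+=\limsup_n\lambda_{\max}(\Sigma_n)$ and
\[
J(\gamma,a,b)=\big[a(1-\sqrt\gamma)_+^2,\ b(1+\sqrt\gamma)^2\big],\qquad
J=J(c,\lambda_-,\lambda_+).
\]
Throughout, $f$ is analytic in a region $U\subset\C$ containing $J$ and real on
$U\cap\R$. We set $\tr f(S)=0$ if $S$ has an eigenvalue outside $U$. We fix a
positively oriented contour $\Gamma$ around $J$ which avoids $0$ and lies in $U$
together with its interior. With $\um=\um^0_{\gamma,G}(z)$, let
\[
d(\gamma,G)=-\frac1{2\pi i}\oint_\Gamma f(z)\,
\frac{\gamma\int\um^3t^2(1+t\um)^{-3}\,dG(t)}
{\big(1-\gamma\int\um^2t^2(1+t\um)^{-2}\,dG(t)\big)^2}\,dz,
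\qquad d_n(f)=d\big(p/n,\mu^{\Sigma_n}\big).
\]

\smallskip
\emph{Independent observations.} The following result is due to
\citet{Sil95} and \citet{BS04} for square matrices $Q$, and to \citet{ZZBYZ22}
in general; see Theorems~2.1 and~3.1 of the preprint version \citep{ZBYZ17}.

\begin{theorem}\label{thm:iid}
Grant (A3). Consider a sequence of sample sizes $N\to\infty$ and of
deterministic real $k\times\infty$ matrices $Q$ with square summable rows.
Suppose that, with $V=QQ^\top$,
\[
k/N\to\gamma\in(0,\infty),\quad \mu^V\Rightarrow G,\quad
0\le a\le\liminf\lambda_{\min}(V),\quad \limsup\lambda_{\max}(V)\le b<\infty,
\]
and let $S=N^{-1}\sum_{i=1}^N(QX_i)(QX_i)^\top$.
\begin{itemize}
\item[(a)] $\mu^S\Rightarrow\mu^0_{\gamma,G}$ in probability.
\item[(b)] If (A3+) holds and $J(\gamma,a,b)$ lies inside $\Gamma$, then
\begin{equation}\label{eq:clt}
\tr f(S)-k\int f\,d\mu^0_{k/N,\mu^V}\ \Rightarrow\
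\NN\big(d(\gamma,G),\sigma^2(\gamma,G)\big),
\end{equation}
where $\sigma^2(\gamma,G)\in[0,\infty)$ depends only on $f$, $\gamma$ and $G$.
\end{itemize}
\end{theorem}

As usual, (b) includes that $f$ is defined on the spectrum of $S$ with
probability tending to one. The Lindeberg conditions of \citet{ZBYZ17} hold here
because the $X_{ik}$ are iid, the columns of $Q$ are bounded in norm, and their
squared norms sum to $\tr V=O(k)$. The references let $N$ run through all
integers. This is no restriction, since any subsequence with strictly increasing
$N$ can be completed to a full sequence by inserting diagonal matrices.

\section{Representative subpopulations and the resampling scheme}

Let $m=m(n)\to\infty$ with $m=o(n)$, and let $q=\lfloor mp/n\rfloor$, so that
$q/m\to c$. Let $\Pi_n:\R^p\to\R^q$ be a possibly random coordinate projection,
independent of $(X_i)_{i\in\N}$.

\begin{condition}[Spectral similarity]\label{cond}
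$d_{BL}\big(\mu^{\Pi_n\Sigma_n\Pi_n^\top},\mu^{\Sigma_n}\big)\to0$ in
probability.
\end{condition}

This is part (1) of the Representative Subpopulation Condition of \citet{DR}.
Their part (2) asks for a decomposition $\Pi_nA_n=L_n+R_n$ in which $L_n$ has
$q'=O(q)$ non-zero columns and $R_n$ is small. For linear spectral statistics
they further require $\E\tr R_nR_n^\top=o(1/q)$. We assume neither.

\begin{alg}[\citealp{DR}]
Put $Z_i=\Pi_nY_i$. Draw indices $I_1,\dots,I_m$ independently and uniformly
from $\{1,\dots,n\}$, independently of $(X_i)_{i\in\N}$ and $\Pi_n$, and return
\[
\widehat\Sigma_n^*=\frac1m\sum_{k=1}^mZ_{I_k}Z_{I_k}^\top .
\]
\end{alg}

We write $\P^*$ and $\LL^*$ for probabilities and distributions conditional on
$Y_1,\dots,Y_n$ and $\Pi_n$.

\section{Consistency of the ``$(m,mp/n)$ out of $(n,p)$'' bootstrap}

\subsection{Spectral distribution}

Our first statement contains Theorem~4.1 of \citet{DR}. It is not used in the
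proof of the main theorem.

\begin{theorem}[Spectral distribution]\label{thm:esd}
Suppose that (A1)--(A3) and Condition~\ref{cond} hold, $m\to\infty$ and
$m=o(n)$. Then
$d_{BL}\big(\mu^{\widehat\Sigma_n},\mu^{\widehat\Sigma_n^*}\big)\to0$ in
probability.
\end{theorem}

The reason is that replacing the repeated draws by fresh observations is a
perturbation of rank $o_\P(q)$; see Appendix~\ref{app:esd}.

\subsection{Linear spectral statistics}

Let $\hat T_n=\tr f(\widehat\Sigma_n)$ and
$\hat T_n^*=\tr f(\widehat\Sigma_n^*)$. If $m^2\le n$, define the block
statistics
\[
T_n^{(j)}=\tr f\Big(\frac1m\sum_{i=(j-1)m+1}^{jm}Z_iZ_i^\top\Big),\qquad
j=1,\dots,m,
\]
and let $\overline T_n$ be their median, that is, the $\lceil m/2\rceil$-th
smallest of them.

\begin{theorem}[Linear spectral statistics]\label{thm:main}
Suppose that (A1), (A2), (A3+) and Condition~\ref{cond} hold, $m\to\infty$ and
$m=o(\sqrt n)$. Let $f$ be analytic in a region containing $J$ and real on the
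real axis. Then
\begin{equation}\label{eq:main}
d_{BL}\Big[\LL^*\big(\hat T_n^*-\overline T_n\big),\
\LL\Big(\hat T_n-p\int f\,d\mu^0_{p/n,\mu^{\Sigma_n}}-d_n(f)\Big)\Big]
\longrightarrow0\quad\text{in probability.}
\end{equation}
\end{theorem}

\begin{remark}
Theorem~\ref{thm:main} contains Theorem~4.6 of \citet{DR}, where $f$ is analytic
near an interval $[K_{\rm left},K_{\rm right}]$ taken from their Corollary~4.5.
Only the existence of $K_{\rm right}$ is asserted there, and any larger constant
serves as well. We show that every $K_{\rm right}\ge\lambda_+(1+\sqrt c)^2$ will
do; their proof needs this much too, since it applies Theorem~\ref{thm:iid}(b)
to $\widehat\Sigma_n$. Their left endpoint is any
$K_{\rm left}<\lambda_-(1-\sqrt{c'})_+^2$, where $c'=\limsup q'/m$, and this
always lies to the left of $J$. That is clear if $\lambda_-=0$. If
$\lambda_->0$, then the singular values of $\Pi_nA_n$ are bounded away from zero
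and $R_n$ tends to zero in probability. So $L_n$ has rank $q$ with probability
tending to one, and $c'\ge c$.
\end{remark}

The proof, in Appendix~\ref{app:main}, applies the following lemma twice: once
to the resample and once to a randomly chosen block.

\begin{lemma}\label{lem:key}
Let $Z_1,\dots,Z_n$ be iid random vectors, let $t$ be a measurable real function
of $m\le n$ such vectors, and let $I$ be a random element of $\{1,\dots,n\}^m$
independent of $Z_1,\dots,Z_n$. Put
\[
F(x)=\P\big(t(Z_1,\dots,Z_m)\le x\big),\qquad
F^I(x)=\P\big(t(Z_{I_1},\dots,Z_{I_m})\le x\ \big|\ Z_1,\dots,Z_n\big).
\]
Let $I'$ be an independent copy of $I$, and let $\kappa$ be the probability that
the $2m$ entries of $(I,I')$ are not all different. Then
\[
\E\big(F^I(x)-F(x)\big)^2\le\kappa\qquad\text{for every }x\in\R.
\]
\end{lemma}

\subsection{The effect of ties}

The centering $\overline T_n$ is defined only if $m^2\le n$. Within this range,
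the next result shows that $m^2=o(n)$ is necessary already in the simplest
example. This answers the part of open problem (ii) in \citet[Section~6]{DR}
that concerns the necessity of this condition.

\begin{proposition}\label{prop:ties}
Grant (A2). Let $X_{11}\sim\NN(0,1)$, $A_n=(I_p,0)$ and $f(x)=x^2$, and let
$\Pi_n$ select the first $q$ coordinates. If $m^2\le n$ and $m^2/n\to\tau>0$,
then
\begin{equation}\label{eq:mix}
\LL\big(\hat T_n^*-\overline T_n\big)\ \Rightarrow\
\sum_{r=0}^\infty e^{-\tau/2}\frac{(\tau/2)^r}{r!}\,
\NN\big(2c^2r,\ \sigma^2(c,\delta_1)\big),
\end{equation}
and \eqref{eq:main} fails.
\end{proposition}

\section{Conclusion}

When $m^2=o(n)$, the consistency of the ``$(m,mp/n)$ out of $(n,p)$'' bootstrap
follows from a limit theorem for independent observations and a count of
repeated indices. The estimates of \citet{DR} on extremal eigenvalues and on the
bootstrap Stieltjes process are not needed for this, and we have not reproved
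them. We close with two comments.
\begin{itemize}
\item[(i)] Lemma~\ref{lem:key} uses no property of the statistic. The fourth
moment condition and the analyticity of $f$ enter only through
Theorem~\ref{thm:iid}(b).
\item[(ii)] The restriction $m^2=o(n)$ is caused by ties. If the indices are
drawn without replacement, then $F^I(x)$ is a $U$-statistic with mean $F(x)$ and
variance at most $1/\lfloor n/m\rfloor$, as in \citet{PR94}. The proof in
Appendix~\ref{app:main} then works whenever $m\to\infty$ and $m=o(n)$, provided
that the median is taken over $\lfloor n/m\rfloor$ blocks.
\end{itemize}

\appendix

\section{Preliminary reductions}\label{app:red}

Each of Theorems~\ref{thm:esd} and~\ref{thm:main} asserts that a distance
$D_n\in[0,2]$ tends to zero in probability or, equivalently, that $\E D_n\to0$.

\emph{We may assume that $\Pi_n$ is deterministic.} Let $\Delta_n(\pi)$ be the
value of $\E D_n$ when the fixed projection $\pi$ is used. By independence,
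$\E D_n=\E\Delta_n(\Pi_n)$. By Condition~\ref{cond} there are
$\varepsilon_n\to0$ such that the finite set
\[
\mathcal P_n=\big\{\pi:\ d_{BL}(\mu^{\pi\Sigma_n\pi^\top},\mu^{\Sigma_n})
\le\varepsilon_n\big\}
\]
contains $\Pi_n$ with probability tending to one. Let $\pi_n$ maximize
$\Delta_n$ over $\mathcal P_n$. Then $(\pi_n)$ satisfies Condition~\ref{cond},
and $\E D_n\le\Delta_n(\pi_n)+2\,\P(\Pi_n\notin\mathcal P_n)$.

\emph{We may assume that $\mu^{\Sigma_n}\Rightarrow H$ for some $H$.} Indeed, by
(A1) every subsequence has a further subsequence with this property. We keep the
values $\lambda_\pm$ of the full sequence.

After these reductions, the vectors $Z_i=(\Pi_nA_n)X_i$, $i\in\N$, are iid. The
spectral distribution of their covariance matrix
$\tilde\Sigma_n=\Pi_n\Sigma_n\Pi_n^\top$ converges to $H$. Its eigenvalues lie
in $[\lambda_{\min}(\Sigma_n),\lambda_{\max}(\Sigma_n)]$, because it is a
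principal submatrix of $\Sigma_n$. Therefore Theorem~\ref{thm:iid} applies to
both
\begin{equation}\label{eq:two}
(N,Q)=(n,A_n)\qquad\text{and}\qquad(N,Q)=(m,\Pi_nA_n),
\end{equation}
with the same parameters $(\gamma,G,a,b)=(c,H,\lambda_-,\lambda_+)$.

\section{Proof of Theorem \ref{thm:esd}}\label{app:esd}

Set $\tilde I_k=n+k$ if $I_k\in\{I_1,\dots,I_{k-1}\}$, and $\tilde I_k=I_k$
otherwise. These indices are all different and independent of $(Z_i)_{i\in\N}$.
Hence
\[
S_n^\circ=\frac1m\sum_{k=1}^mZ_{\tilde I_k}Z_{\tilde I_k}^\top
\]
is distributed as the sample covariance matrix of $Z_1,\dots,Z_m$. By
Theorem~\ref{thm:iid}(a) and \eqref{eq:two}, both $\mu^{S_n^\circ}$ and
$\mu^{\widehat\Sigma_n}$ converge weakly to $\mu^0_{c,H}$ in probability. By the
rank inequality \citep[Theorem~A.43]{BS10}, the distribution functions of
$\mu^{S_n^\circ}$ and $\mu^{\widehat\Sigma_n^*}$ differ by at most
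$q^{-1}\rank(S_n^\circ-\widehat\Sigma_n^*)$. The expectation of this bound is at
most
\[
\frac2q\sum_{k=1}^m\P(\tilde I_k\ne I_k)\le\frac2q\sum_{k=1}^m\frac{k-1}n
\le\frac{m^2}{qn}\longrightarrow0 .
\]
Thus $\mu^{\widehat\Sigma_n^*}\Rightarrow\mu^0_{c,H}$ in probability as well.
\qed

\section{Proof of Theorem \ref{thm:main}}\label{app:main}

\subsection{Proof of Lemma \ref{lem:key}}

For $i\in\{1,\dots,n\}^m$ let
$h(i)=\mathbf 1\{t(Z_{i_1},\dots,Z_{i_m})\le x\}-F(x)$. Then
$F^I(x)-F(x)=\sum_i\P(I=i)\,h(i)$, and so
\[
\E\big(F^I(x)-F(x)\big)^2=\sum_{i,i'}\P(I=i,\,I'=i')\,\E\big[h(i)h(i')\big].
\]
If the $2m$ entries of $(i,i')$ are all different, then $h(i)$ and $h(i')$ are
independent and centered, and the term vanishes. In every other term,
$|h(i)h(i')|\le1$. \qed

\subsection{The distribution of the original statistic}

We work under the reductions of Appendix~\ref{app:red}. Write $d=d(c,H)$ and
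$\sigma^2=\sigma^2(c,H)$, and let $\Phi$ be the distribution function of
$\NN(0,\sigma^2)$. The value $\sigma^2=0$ is allowed.

\begin{lemma}\label{lem:mean}
$d_n(f)\to d$.
\end{lemma}

\begin{proof}
For large $n$, the interval
$J(p/n,\lambda_{\min}(\Sigma_n),\lambda_{\max}(\Sigma_n))$ lies inside $\Gamma$.
Fix such an $n$. Let $W_{n,r}$ be the left-hand side of \eqref{eq:clt} for
$N=rn$ and $Q=(B,0)$, where $B$ is block diagonal with $r$ copies of
$\Sigma_n^{1/2}$. Here $k/N=p/n$ and $\mu^V=\mu^{\Sigma_n}$ for every $r$, so
Theorem~\ref{thm:iid}(b) gives
\[
\LL(W_{n,r})\Rightarrow\nu_n:=
\NN\big(d_n(f),\sigma^2(p/n,\mu^{\Sigma_n})\big)\qquad\text{as }r\to\infty .
\]
Choose $r_n$ with $d_{BL}(\LL(W_{n,r_n}),\nu_n)\le1/n$. The same theorem, now
applied as $n\to\infty$, gives $W_{n,r_n}\Rightarrow\NN(d,\sigma^2)$. Hence
$\nu_n\Rightarrow\NN(d,\sigma^2)$, and weak convergence of normal laws implies
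convergence of their means.
\end{proof}

By this lemma and Theorem~\ref{thm:iid}(b) for the first pair in \eqref{eq:two},
\begin{equation}\label{eq:target}
\hat T_n-p\int f\,d\mu^0_{p/n,\mu^{\Sigma_n}}-d_n(f)\ \Rightarrow\
\NN(0,\sigma^2).
\end{equation}

\subsection{The bootstrap distribution and the median}

Define
\[
a_n=q\int f\,d\mu^0_{q/m,\mu^{\tilde\Sigma_n}}+d,\qquad
t_n(z_1,\dots,z_m)=\tr f\Big(\frac1m\sum_{k=1}^mz_kz_k^\top\Big)-a_n,
\]
and let $F_n$ be the distribution function of $t_n(Z_1,\dots,Z_m)$.
Theorem~\ref{thm:iid}(b) for the second pair in \eqref{eq:two} yields
\begin{equation}\label{eq:Fn}
F_n(x)\to\Phi(x)\qquad\text{for every }x\ne0 .
\end{equation}

First apply Lemma~\ref{lem:key} to $t_n$ and the bootstrap indices. Any two
entries of $(I,I')$ coincide with probability $1/n$, so
$\kappa\le\binom{2m}2/n\le2m^2/n\to0$. With \eqref{eq:Fn} this gives
\[
\P^*\big(\hat T_n^*-a_n\le x\big)\to\Phi(x)\quad\text{in probability, for every }
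x\ne0 .
\]
Every subsequence has a further subsequence along which this convergence holds
almost surely for all rational $x\neq0$. Consequently,
\begin{equation}\label{eq:boot}
d_{BL}\big(\LL^*(\hat T_n^*-a_n),\,\NN(0,\sigma^2)\big)\to0
\quad\text{in probability.}
\end{equation}

Next apply Lemma~\ref{lem:key} with $I=((j-1)m+1,\dots,jm)$, where $j$ is
uniform on $\{1,\dots,m\}$. The blocks are disjoint, so $\kappa=1/m\to0$. With
\eqref{eq:Fn} this gives
\[
\hat F_n(x):=\frac1m\,\#\big\{j:\ T_n^{(j)}-a_n\le x\big\}\to\Phi(x)
\quad\text{in probability, for every }x\ne0 .
\]
Now $\overline T_n-a_n\le x$ holds if and only if $\hat F_n(x)\ge1/2$. Since
$\Phi(-\varepsilon)<1/2<\Phi(\varepsilon)$ for every $\varepsilon>0$, we obtain
\begin{equation}\label{eq:med}
\overline T_n-a_n\to0\quad\text{in probability.}
\end{equation}

Finally, $\overline T_n$ is a function of the data, so
\[
d_{BL}\big(\LL^*(\hat T_n^*-\overline T_n),\,\LL^*(\hat T_n^*-a_n)\big)
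\le|\overline T_n-a_n| .
\]
Together with \eqref{eq:target}, \eqref{eq:boot} and \eqref{eq:med}, this proves
\eqref{eq:main}. \qed

\section{Proof of Proposition \ref{prop:ties}}

We keep the notation of Appendix~\ref{app:main}, with $H=\delta_1$. The proofs
of \eqref{eq:target}, \eqref{eq:Fn} and \eqref{eq:med} used only $m\to\infty$
and $m^2\le n$, so these statements remain valid.

Fix $r\ge0$. Let $E_r$ be the event that exactly $r$ indices are drawn twice and
none is drawn more often. Then
\[
\P(E_r)=\frac{m!}{2^r\,r!\,(m-2r)!}\ \frac1{n^r}
\prod_{i=0}^{m-r-1}\Big(1-\frac in\Big)
\longrightarrow e^{-\tau/2}\frac{(\tau/2)^r}{r!},
\]
and these limits sum to one. Conditionally on $E_r$, the resample consists of
$m-r$ independent $\NN(0,I_q)$ vectors, of which $u_1,\dots,u_r$ occur twice.
Let $S$ be $1/m$ times the sum of the outer products of these $m-r$ vectors, and
let $v_1,\dots,v_r$ be further independent $\NN(0,I_q)$ vectors. Then
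\[
\widehat\Sigma_n^*=S+\frac1m\sum_{j=1}^ru_ju_j^\top,\qquad\text{while}\qquad
S^\circ:=S+\frac1m\sum_{j=1}^rv_jv_j^\top
\]
is the sample covariance matrix of $m$ independent $\NN(0,I_q)$ vectors.
Expanding the squares gives
\[
\hat T_n^*-\tr(S^\circ)^2=\frac2m\sum_{j=1}^r\big(u_j^\top Su_j-v_j^\top Sv_j\big)
+\frac1{m^2}\sum_{j,l=1}^r\big((u_j^\top u_l)^2-(v_j^\top v_l)^2\big).
\]
We have $|u_j|^2/m\to c$ and $|v_j|^2/m\to c$ in probability, and the inner
products with $j\ne l$ are $O_\P(\sqrt m)$. So the last term tends to zero in
probability. Conditioning on $u_j$ and on $v_j$, respectively, shows that
\[
\frac{u_j^\top Su_j}m\overset{d}{=}\frac{|u_j|^4+|u_j|^2\chi^2_{m-r-1}}{m^2}
\to c^2+c,\qquad
\frac{v_j^\top Sv_j}m\overset{d}{=}\frac{|v_j|^2\chi^2_{m-r}}{m^2}\to c
\]
in probability. Thus $\hat T_n^*-\tr(S^\circ)^2\to2c^2r$ in probability. By
\eqref{eq:Fn}, it follows that
$\LL(\hat T_n^*-a_n\mid E_r)\Rightarrow\NN(2c^2r,\sigma^2)$. Summing over $r$
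and using \eqref{eq:med} proves \eqref{eq:mix}.

If \eqref{eq:main} held, then averaging over the data and using
\eqref{eq:target} would give
$\LL(\hat T_n^*-\overline T_n)\Rightarrow\NN(0,\sigma^2)$. This is impossible,
because the limit in \eqref{eq:mix} has mean $c^2\tau>0$. \qed

\end{document}
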